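\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\cC{{\mathcal C}}
\newcommand{\cat}[1]{\textsc{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mat}{Mat}

\title{Short proofs of innerness for extended morphisms of compact groups and (restricted) Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of A.~Chirvasitu. The first describes the extended derivations and endomorphisms of a (restricted) Lie algebra. The second says that an extended endomorphism of a compact connected group is trivial or consists of inner automorphisms. The only substantial inputs are the Poincar\'e--Birkhoff--Witt theorem and the Peter--Weyl theorem, respectively.

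The second argument also gives more: for any compact group $G$, connected or not, a non-trivial extended endomorphism is conjugation by a unique element of $G$.
\end{abstract}

\section*{Introduction}

Conjugation by an element $g$ of a group $G$ can be carried along any morphism $f:G\to H$, where it becomes conjugation by $f(g)$. Bergman showed that, apart from the trivial one, these are the only systems of endomorphisms that depend functorially on $f$ \cite[Theorem 1 and Corollary 3]{bg}, and he raised similar questions for other structures.

To fix the language, let $c$ be an object of a category $\cC$. A family of maps $\theta_f:d\to d$, one for each morphism $f:c\to d$, is {\it natural} if
\[
  \varphi\circ\theta_f=\theta_{\varphi f}\circ\varphi
  \quad\text{for all morphisms}\quad
  c\xrightarrow{\ f\ }d\xrightarrow{\ \varphi\ }d'.
\]
We refer to $d$, equipped with $f$, as an object {\it under} $c$. A natural family is
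\begin{itemize}
\item an {\it extended endomorphism} of $c$ if the $\theta_f$ are endomorphisms, so that $\theta$ is an endomorphism of the forgetful functor $c\downarrow\cC\to\cC$;
\item an {\it extended derivation} of $c$ if $\cC$ consists of (restricted) Lie algebras and the $\theta_f$ are derivations.
\end{itemize}

This note reproves both main results of Chirvasitu's paper \cite{chi}. The first, recovered in Theorems \ref{th:der} and \ref{th:end}, settles \cite[Questions 11 and 13]{bg}. Its part (b) for ordinary Lie algebras goes back to \cite[Theorem 12]{bg}.

\begin{theoremN}
Let $L$ be a Lie algebra or a restricted Lie algebra over a field $k$, regarded as an object of the corresponding category.
\begin{enumerate}[(a)]
\item If $k$ has characteristic zero or $L$ is restricted, then $a\mapsto([f(a),-])_f$ is a linear isomorphism from $L$ onto its space of extended derivations.
\item In all cases, the only extended endomorphisms of $L$ are $0$ and $\id$.
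\end{enumerate}
\end{theoremN}

The second is \cite[Theorem 2.1]{chi}: in the category of compact connected groups, an extended endomorphism has only trivial components or only inner ones. We obtain it in the following sharper form (Theorem \ref{th:cpct}), which also answers the question about disconnected groups raised in \cite[Remark 2.6]{chi}.

\begin{theoremN}
In the category of compact connected groups, as well as in that of all compact groups, a non-trivial extended endomorphism $\alpha$ of $G$ is given by
\[
  \alpha_f(h)=f(g)\,h\,f(g)^{-1}\qquad (f:G\to H,\ h\in H)
\]
for a unique $g\in G$.
\end{theoremN}

The earlier proofs compare with the present ones as follows.
\begin{itemize}
\item For Lie algebras, \cite{chi} starts from Bergman's reduction \cite[\S 8]{bg} to expressions $[a,x]$ and $axb$, with $x$ a freely adjoined generator. It then expands comultiplications in a free product of Hopf algebras and invokes the classification of primitive elements. Here one identity between $2\times2$ matrices shows that any natural family of linear maps is the action of an element of the enveloping algebra. Every case of the theorem is then read off from the Leibniz rule.

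\item For compact groups, \cite{chi} first proves bijectivity, using Lie quotients and embeddings into the simple groups $PSU(n)$. It then uses the classification of the automorphisms of $U(n)$, followed by McMullen's theorem \cite[Corollary 2]{mcm} that an automorphism of a compact connected group fixing all irreducible representations up to isomorphism is inner. None of this is needed here. We apply $\alpha$ to the involution that interchanges the factors of $H\times H$, and the conjugating element appears as a coordinate of the result.
\end{itemize}

There is a parallel line of work on endomorphisms that extend to every overgroup, with no naturality required: see Schupp \cite{schupp} and Fournier-Facio \cite{ff} for abstract groups, Pettet \cite{pettet} for finite groups, and Chirvasitu \cite{chi2} for compact connected ones. The last paper again relies on the automorphisms of $U(n)$ and on McMullen's theorem. It also shows that naturality cannot be dropped when the targets are connected, since inversion on a torus extends along every morphism to a compact connected group.

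\section{Lie algebras}\label{se:lie}

Throughout this section $\cC$ is either the category of Lie algebras over a field $k$ or, when $k$ has characteristic $p>0$, that of restricted Lie algebras. Associative algebras are objects of $\cC$ by means of commutators (and $p^{th}$ powers). Fix $L\in\cC$, and let $Q$ be its universal (respectively restricted) enveloping algebra. We use the following standard facts \cite[\S\S V.1, V.2 and V.7]{jc}.
\begin{itemize}
\item (Poincar\'e--Birkhoff--Witt.) If $(e_i)$ is a totally ordered basis of $L$, the ordered monomials $e^I=\prod_i e_i^{I_i}$ form a basis of $Q$. Here $I$ runs over the finitely supported families of non-negative integers, all less than $p$ in the restricted case. We call such $I$ {\it admissible} and write $|I|=\sum_i I_i$. In particular, every object of $\cC$ embeds in a unital associative algebra.
\item For $f:L\to M$, the formula $l\cdot m=[f(l),m]$ makes $M$ a left $Q$-module. Morphisms under $L$ are $Q$-linear.
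\item A Lie morphism between restricted Lie algebras is restricted as soon as it respects the $p$-map on a spanning set. This is immediate from the axioms for the $p$-map of a sum and of a scalar multiple.
\end{itemize}

The first result takes the place of Bergman's reduction, and covers derivations and endomorphisms at once.

\begin{proposition}\label{pr:lin}
For every natural family of linear maps $\theta_f:M\to M$, indexed by the morphisms $f:L\to M$ in $\cC$, there is a unique $a\in Q$ such that $\theta_f(m)=a\cdot m$ for all $f$ and $m$.
\end{proposition}

\begin{proof}
We omit the subscripts on $\theta$. Consider the semidirect product
\[
  E=\left\{(l,q):=\begin{pmatrix}l&q\\0&0\end{pmatrix}\ :\ l\in L,\ q\in Q\right\}\subset\Mat_2(Q).
\]
It is closed under commutators (and $p^{th}$ powers, in the restricted case), and lies under $L$ via $l\mapsto(l,0)$. By naturality $\theta$ preserves the kernel of the projection $E\to L$, so $\theta(0,1)=(0,a)$ for some $a\in Q$. Since $q\cdot(0,1)=(0,q)$, no other element of $Q$ can have the required property.

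Now fix $f:L\to M$ and $m\in M$. By naturality we may enlarge $M$, and so assume that it is a unital associative algebra. Map $L$ diagonally into $M\times M$ and $\Mat_2(M)$. We have morphisms under $L$
\begin{align*}
  \varphi&:E\to\Mat_2(M), & (l,q)&\mapsto\begin{pmatrix}f(l)&q\cdot m\\0&f(l)\end{pmatrix},\\
  \psi_t&:M\times M\to\Mat_2(M), & (u,v)&\mapsto\begin{pmatrix}u&t(u-v)\\0&v\end{pmatrix}\qquad(t=0,1).
\end{align*}
Indeed, the $\psi_t$ are morphisms of associative algebras, while for $\varphi$ it is enough to check brackets (and $p^{th}$ powers) on the elements $(l,0)$ and $(0,q)$. Naturality for the two projections of $M\times M$ gives $\theta(m,0)=(\theta(m),0)$. Applying $\theta$ to the identity
\[
  \varphi(0,1)=\psi_1(m,0)-\psi_0(m,0)
\]
therefore yields
\[
  \varphi(0,a)=\psi_1(\theta(m),0)-\psi_0(\theta(m),0).
\]
The upper right entries of the two sides are $a\cdot m$ and $\theta(m)$.
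\end{proof}

To identify $a$ we will test it on a single bracket.

\begin{lemma}\label{le:test}
There are an object $M$ under $L$ and $x,y\in M$ such that the elements
\[
  z_{J,K}:=[e^J\cdot x,\ e^K\cdot y]\qquad(J,K\text{ admissible})
\]
are linearly independent.
\end{lemma}

\begin{proof}
Take $M=\End_k(V)$ for the (restricted) $L$-module $V=k\oplus Q\oplus(Q\otimes Q)$, where $L$ acts on the three summands by zero, by left multiplication, and by $l\otimes1+1\otimes l$. For $q\in Q$ define
\[
  y_q:k\to Q,\quad 1\mapsto q,
  \qquad\qquad
  x_q:Q\to Q\otimes Q,\quad q'\mapsto q\otimes q',
\]
and extend both by zero on the other summands of $V$. Then $l\cdot x_q=x_{lq}$ and $l\cdot y_q=y_{lq}$ for $l\in L$. With $x=x_1$ and $y=y_1$, the operator $z_{J,K}$ thus sends $1\in k$ to $e^J\otimes e^K$, and these tensors are linearly independent.
\end{proof}

Write $a=\sum_I c_Ie^I$, with $c_I=0$ for non-admissible $I$. Each $e_i$ acts on $M$ as a derivation, so the iterated Leibniz rule reads
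\begin{equation}\label{eq:leib}
  a\cdot[x,y]=\sum_{J,K}\binom{J+K}{J}c_{J+K}\,z_{J,K},
  \qquad\text{where}\quad \binom{I}{J}:=\prod_i\binom{I_i}{J_i}.
\end{equation}

\subsection{Derivations}

\begin{theorem}\label{th:der}
In characteristic zero, and in the restricted case, every extended derivation of $L$ equals $([f(a),-])_f$ for a unique $a\in L$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:lin} it is the action of a unique $a\in Q$, and we must show that $a\in L$. The derivation property gives
\[
  a\cdot[x,y]=[a\cdot x,y]+[x,a\cdot y]=\sum_Jc_Jz_{J,0}+\sum_Kc_Kz_{0,K}.
\]
Compare this with \eqref{eq:leib}. The coefficient of $z_{0,0}$ gives $c_0=2c_0$, so $c_0=0$. If $I$ is admissible and $|I|\ge2$, write $I=J+K$ with $J,K\ne0$. The coefficient of $z_{J,K}$ gives $\binom IJc_I=0$. The binomial coefficient is non-zero in $k$, because either the characteristic is zero or all $I_i$ are less than $p$. Hence $c_I=0$ unless $|I|=1$, as required.
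\end{proof}

Conversely, each $a\in L$ gives an extended derivation, which depends linearly on $a$. Inner derivations are restricted, so it makes no difference whether that condition is imposed on the $\theta_f$.

\subsection{Endomorphisms}

\begin{theorem}\label{th:end}
Every extended endomorphism of $L$ in $\cC$ is $0$ or $\id$.
\end{theorem}

\begin{proof}
Again it is the action of some $a\in Q$. This time $a\cdot[x,y]=[a\cdot x,a\cdot y]$, which by \eqref{eq:leib} says that
\[
  \binom{J+K}{J}c_{J+K}=c_Jc_K\qquad\text{for all admissible }J,K.
\]
If $a$ is not a scalar, choose $J$ with $c_J\neq0$ and $|J|>0$ maximal. Then $c_{2J}=0$, and $K=J$ gives the contradiction $c_J^2=0$. So $a=c_0$, and $J=K=0$ gives $c_0=c_0^2$.
\end{proof}

\begin{remark}
The last two computations are the classical ones that determine the primitive and grouplike elements of $Q$ (cf.\ \cite[\S 5.5]{mon}); the relevance of primitive elements to Bergman's questions is the key observation of \cite[\S 1]{chi}. The hypothesis of Theorem \ref{th:der} is needed: for an ordinary Lie algebra in characteristic $p$, the elements $e_i^p\in Q\setminus L$ also act as extended derivations.
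\end{remark}

\section{Compact groups}\label{se:cpct}

Compact groups are Hausdorff and their morphisms are continuous. In this section
\begin{itemize}
\item $\cC$ is either the category $\cat{CGp}_0$ of compact connected groups or the category $\cat{CGp}$ of all compact groups;
\item $G$ is any compact group, not necessarily in $\cC$;
\item $\alpha=(\alpha_f)$ is a natural family of endomorphisms, indexed by the morphisms $f:G\to H$ with $H\in\cC$;
\item $\Ad_u(y)=uyu^{-1}$ and $[u,y]=uyu^{-1}y^{-1}$.
\end{itemize}

\begin{theorem}\label{th:cpct}
Either all $\alpha_f$ are trivial, or there is a unique $g\in G$ with $\alpha_f=\Ad_{f(g)}$ for all $f$.
\end{theorem}

We begin with two direct consequences of naturality, special cases of which are used in \cite[Propositions 2.3 and 2.5]{chi}. For finite products, the projections give
\begin{equation}\label{eq:prod}
  \alpha_{(f_0,\dots,f_n)}=\alpha_{f_0}\times\dots\times\alpha_{f_n}.
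\end{equation}
If $u\in H$ centralizes $f(G)$ then $\Ad_u\circ f=f$, so $\alpha_f$ commutes with $\Ad_u$. Hence
\begin{equation}\label{eq:comm}
  \alpha_f([u,y])=[u,\alpha_f(y)]\qquad\text{for all }y\in H\text{ and all }u\text{ centralizing }f(G).
\end{equation}

We need the Peter--Weyl theorem in this form: the left regular representation $L^2(H)$ of a compact group is an orthogonal sum of finite-dimensional subrepresentations \cite[\S\S 5.1 and 5.2]{fol}. It has two familiar consequences.
\begin{enumerate}[(PW1)]
\item If $K\le H$ is closed and $x\in H\setminus K$, then some finite-dimensional unitary representation of $H$ has a vector fixed by $K$ but not by $x$. (A continuous function on the coset space $K\backslash H$ separating $K$ from $Kx^{-1}$ is such a vector in $L^2(H)$, and hence so is one of its finite-dimensional components.)
\item Every compact group embeds in a compact connected group, namely a product of unitary groups. (Take $K=\{1\}$ above.)
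\end{enumerate}

The following lemma adapts the device behind Poguntke's proof that epimorphisms of compact groups are surjective \cite{pog}.

\begin{lemma}\label{le:inv}
For $f:G\to H$, the endomorphism $\alpha_f$ maps every closed subgroup $K\le H$ containing $f(G)$ into itself.
\end{lemma}

\begin{proof}
Let $x\in H\setminus K$, and choose a representation $V$ and a vector $v$ as in (PW1). Let $\rho:H\to U(V\oplus\bC)$ be the sum of $V$ and the trivial representation. Let $r$ be the unitary that acts as $-1$ on the line $\bC(v,1)$ and as $1$ on its orthogonal complement. An operator $\rho(y)$ commutes with $r$ exactly when it preserves that line, that is, when $y$ fixes $v$.

In particular $r$ centralizes $\rho(K)\supseteq\rho f(G)$. For $y\in K$, naturality and \eqref{eq:comm} give
\[
  [r,\rho(\alpha_f(y))]=[r,\alpha_{\rho f}(\rho(y))]=\alpha_{\rho f}([r,\rho(y)])=1.
\]
So $\alpha_f(y)$ fixes $v$, and cannot equal $x$.
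\end{proof}

The main step rests on the well-known fact that $(h,h^{-1})$ is a commutator in the wreath product
\[
  W(H):=(H\times H)\rtimes\langle s\rangle,\qquad s^2=1,\quad s(h,h')s^{-1}=(h',h).
\]

\begin{proposition}\label{pr:swap}
For each $f:G\to H$, the endomorphism $\alpha_f$ is trivial or equals $\Ad_{f(g)}$ for some $g\in G$.
\end{proposition}

\begin{proof}
Embed $W(H)$ in a compact connected group $P$ by (PW2). Let $\beta\in\End(P)$ be the component of $\alpha$ at
\[
  G\xrightarrow{\ (f,1)\ }H\times H\subset W(H)\subset P.
\]
By naturality and \eqref{eq:prod}, $\beta$ preserves $H\times H$ and acts on the first coordinate as $\alpha_f$. By Lemma \ref{le:inv} it also preserves the closed subgroup $W(f(G))$, so
\[
  \beta(s)=(a,b)\quad\text{or}\quad\beta(s)=(a,b)s,\qquad\text{with }a,b\in f(G).
\]
For $h\in H$, the element $u=(1,h^{-1})$ centralizes the image of $G$, and $[u,s]=(h,h^{-1})$. Thus \eqref{eq:comm} gives
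\[
  \beta(h,h^{-1})=[u,\beta(s)]=
  \begin{cases}
    (1,\ h^{-1}bhb^{-1})&\text{if }\beta(s)=(a,b),\\
    (aha^{-1},\ h^{-1})&\text{if }\beta(s)=(a,b)s.
  \end{cases}
\]
Comparing first coordinates, $\alpha_f$ is trivial in the first case and equals $\Ad_a$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cpct}]
Suppose that some $\alpha_{f_0}$ is non-trivial, and consider the closed sets
\[
  A_f:=\{g\in G\ :\ \alpha_f=\Ad_{f(g)}\}.
\]
For any $f_1,\dots,f_n$, the endomorphism \eqref{eq:prod} is non-trivial. Proposition \ref{pr:swap}, applied to $(f_0,\dots,f_n)$, then provides an element of $A_{f_1}\cap\dots\cap A_{f_n}$. Since $G$ is compact, some $g$ lies in every $A_f$.

For uniqueness, take $f$ to be the composite of $g\mapsto(g,1)$ with an embedding of $W(G)$ in a compact connected group. Then $\Ad_{f(g)}(s)=(g,g^{-1})s$ determines $g$.
\end{proof}

\begin{remark}
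Every $g\in G$ does define a natural family $(\Ad_{f(g)})_f$. The endomorphism monoid of the forgetful functor $G\downarrow\cC\to\cC$ is therefore $G$ with a zero adjoined, just as in \cite[Corollary 3]{bg}. For $\cC=\cat{CGp}$ even the Peter--Weyl theorem is unnecessary: one can take $P=W(H)$, and Lemma \ref{le:inv} is naturality for the inclusion $K\le H$.
\end{remark}

\end{document}
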